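\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\tail}{\mathsf{tail}}

\begin{document}
\title{Fewer queries for reconstructing Fourier-sparse functions\\ under outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a $k$-Fourier-sparse function from an oracle that is accurate to within $\eps$, except on a random $1/2-\delta$ fraction of the domain where its answers are arbitrary. Chen and De gave polynomial-time algorithms over the cube $\{0,1\}^n$ and the torus $[0,1)$ that make $\wt O(k^2\log N/\delta^2)$ queries, where $N$ is the number of possible frequencies. They bound the error in $\ell_1$ and need every non-zero coefficient to be large.

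On both domains we give a non-adaptive polynomial-time algorithm that makes
\[
O\big((k\log (2k)\log N+k^2\log(k/\delta))/\delta^2\big)
\]
queries. It bounds the error in $\ell_2$, needs no lower bound on the coefficients, and applies to functions that are only approximately sparse.

For non-adaptive algorithms over the cube, we prove that the first term is optimal up to a constant factor. We also show that lowering the exponent of $k$ in the second term, in polynomial time, would find planted affine subspaces below the square-root threshold. With more time, that term can be brought down to nearly linear in $k$.
\end{abstract}

\section{Introduction}
Suppose that an unknown function $f:D\to\CC$ is a combination of only $k$ Fourier characters. How many evaluations of $f$ are needed to find it, if nearly half of them are reported falsely? We consider two domains: the cube $\{0,1\}^n$, which has $N=2^n$ frequencies, and the torus $[0,1)$ with bandlimit $F$, which has $N=2F+1$. When the noise is small in mean square, this is the sparse Fourier transform problem, for which about $k\log N$ queries suffice up to logarithmic factors \cite{HIKP12,AZKK19,CL26}.

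\subsection*{Recovery in the presence of outliers}
We use the noise model of Chen and De \cite{CD20}.

\begin{definition}\label{def:noise}
Under $(\rho,\eps)$ \emph{random outlier noise}, each point of $D$ is marked as an outlier independently with probability $\rho$. The other points are inliers. An adversary who sees $f$, the marks and the whole list of queries chooses the answers $y(x)$, subject to $|y(x)-f(x)|\le\eps$ at every inlier.
\end{definition}

The marks are drawn once, so repeating a query does not remove an outlier. On the torus, nearly coincident queries would act as repetitions with new marks. As in \cite{CD20}, we therefore require distinct queries to be an inverse polynomial distance apart.

\textbf{Low-degree polynomials:} Fitting a polynomial under random outliers was studied by Arora and Khot \cite{AK03} and by Guruswami and Zuckerman \cite{GZ16}. Kane, Karmalkar and Price \cite{KKP17} solved it for every $\rho<1/2$. In that problem the basis functions are known beforehand.

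\textbf{Fourier-sparse functions:} Chen and De \cite[Theorems 5.1 and 6.1]{CD20} handled unknown frequencies. Let $\rho=1/2-\delta$, and suppose each of the $k$ coefficients has modulus at least a large constant times $\eps/\delta$. Their algorithms make $\wt O(k^2\log N/\delta^2)$ non-adaptive queries, run in polynomial time, and return a $g$ with the correct frequencies and $\E|g-f|\lesssim\eps/\delta$. We know of no later improvement in this model.

\paragraph{Our results.}
We replace the product $k^2\log N$ by the sum $k\log N+k^2$, and strengthen the conclusion. Let $\tail_k(f)$ be the $\ell_2$ distance from $f$ to the nearest $k$-Fourier-sparse function.

\begin{theorem}[Informal version of Theorems \ref{thm:cube} and \ref{thm:torus}]
Fix $\rho<1/2$. On the cube and on the torus, a non-adaptive polynomial-time algorithm makes $O(k(k+\log N)\log 2k)$ queries to an arbitrary $f$ under $(\rho,\eps)$ random outlier noise. With probability $0.99$ it returns a $k$-Fourier-sparse $g$ with $\|g-f\|_2\lesssim\eps+\tail_k(f)$.
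\end{theorem}

The following table includes the dependence on $\delta$ and omits constant factors.
\begin{center}
\small
\begin{tabular}{l|c|c}
 & \cite{CD20} & This paper\\ \hline
Queries & $\wt O(k^2\log N/\delta^2)$ & $(k\log 2k\log N+k^2\log\frac k\delta)/\delta^2$\\
Coefficient size for exact support & $\eps/\delta$ & $\eps/\sqrt\delta$\\
Error in that case & $\|g-f\|_1\lesssim\eps/\delta$ & $\|g-f\|_2\lesssim\eps/\sqrt\delta$\\
Error for arbitrary $f$ & no guarantee & $\|g-f\|_2\lesssim(\eps+\tail_k(f))/\delta$
\end{tabular}
\end{center}
The change of norm can be worth a factor $\sqrt k$. If $V$ is a subspace of density $1/k$, then $\eps k1_V$ is $k$-Fourier-sparse, with $\ell_1$ norm $\eps$ and $\ell_2$ norm $\eps\sqrt k$.

The $k^2$ term can be traded for time. For any $t\le k$, Theorem~\ref{thm:trade} uses $\wt O(k^2/t+kn)$ queries and $k^{O(t)}\poly(n)$ time on the cube, and the same tradeoff holds on the torus.

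\paragraph{Lower bounds.}
Both terms of our bound have a counterpart for non-adaptive algorithms over the cube.

\begin{theorem}[Informal version of Theorems \ref{thm:info} and \ref{thm:planted}]
For $2\le k\le 2^{n/2}$, every non-adaptive algorithm needs $\Omega(kn\log k/\delta^2)$ queries. A non-adaptive polynomial-time algorithm with $k^{2-\Omega(1)}\poly(n)$ queries would find, in time $\poly(M)$, an affine subspace of size $M^{1/2-\Omega(1)}$ planted in a random constant-density subset of an $M$-point cube.
\end{theorem}

So the non-adaptive query complexity is $\Theta(kn\log k/\delta^2)$ whenever the first term dominates, for example when $2\le k\le n$ and $\delta\ge1/\poly(k)$. For larger $k$, our polynomial-time bound is tight only conditionally. The planted problem is an analogue of planted clique; we do not prove that it is hard, and its hardness is not a standard assumption.

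\paragraph{Our techniques.}
Like \cite{CD20}, we restrict $f$ to cosets of a small subgroup and compare the results, an approach that comes from the sparse Fourier transform literature \cite{GL89,Iwe10}. We replace $\ell_1$ regression by a semidefinite program, and we solve a problem with unknown support on one coset only.

The program follows the sum-of-squares method for robust estimation \cite{HL18,KSS18,KKM18}, with support variables as in \cite{DKKPP22}. Near $\rho=1/2$ we argue through the overlap of two candidate sets of inliers, as Chen, Sridharan and Steurer \cite{CSS24} do for mean estimation. Passing from isometry on small sets to isometry on large sets is the idea behind the certification algorithm of Koiran and Zouzias \cite{KZ14}. Error-correcting codes were used to locate large coordinates by Gilbert, Li, Porat and Strauss \cite{GLPS10}.

\paragraph{Related work.}
Nguyen and Tran \cite{NT13} and Li \cite{Li13} tolerate a constant fraction of corrupted measurements with a sample size nearly linear in $k$, assuming that the signal has random signs. See also \cite{Su16} on exact recovery. These methods solve convex programs with $N$ unknowns. Without outliers, Cheraghchi and Lyu \cite{CL26} recently obtained an $\ell_2/\ell_2$ guarantee from $O(k\log k\log N)$ non-adaptive queries on a family of groups that includes the cube.

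Indicators of subspaces serve as hard instances for random sampling in \cite{HR15,BLLMR19}. A gap between $k$ and $k^2$, with a tradeoff of the same shape as ours, appears in the certification of restricted isometries \cite{KZ14,DKWB20}.

\paragraph{Organization.}
Section~\ref{sec:over} outlines the proofs and Section~\ref{sec:pre} fixes notation. Section~\ref{sec:sdp} gives the semidefinite decoder. Sections~\ref{sec:cube} and~\ref{sec:torus} treat the cube and the torus, and Section~\ref{sec:lower} proves the lower bounds.

\section{Proof Overview}\label{sec:over}
We take $\delta$ to be a constant when counting queries in this section.

\paragraph{Known support.}
Fix a space spanned by $k$ characters and take $O(k\log k)$ random samples. For every $h$ in the space, the inliers carry about a $1-\rho$ share of $\sum_i|h(x_i)|^2$, and the outliers carry about a $\rho$ share. We search for a set of samples that also carries a $1-\rho$ share for every $h$, together with a $g$ that fits the answers on that set. Now take $h=g-f$. At least a $\delta$ share of its energy lies on chosen samples that are true inliers. There $h$ is small, since both $f$ and $g$ fit the answers. This gives $\delta\|h\|_2^2\lesssim\eps^2$. The argument uses only non-negativity of squares, so it survives a semidefinite relaxation.

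\paragraph{Unknown support.}
The chosen set must now behave well for all sparse $h$, which is too many constraints. We impose them only on sets of $4t$ characters, with an accuracy finer by a factor $k/t$. Averaging over subsets of the support then recovers the full statement inside the relaxation. The finer accuracy costs about $k^2/t$ samples.

\paragraph{Locating the frequencies.}
On a coset of a small subgroup $U$, each frequency of $f$ becomes a character of $U$. Moving to another coset changes the phases of the coefficients but not their moduli. Hence we pay about $k^2$ samples once to find the important characters of $U$. Each of $O(\log N)$ further cosets is then a problem with known support.

Small coefficients need care. If each coset revealed one bit of every frequency, the adversary could spoil different frequencies on different cosets, and the losses would add up. We choose the cosets according to an error-correcting code. A frequency is then lost only if it is spoiled on a constant fraction of them, so the lost mass is bounded by the average error on a coset.

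\paragraph{Lower bounds.}
Let $f$ be the indicator of a random affine subspace of density $1/k$. It has about $n\log k$ bits of entropy, and a fixed query reveals $O(\delta^2/k)$ bits. For the reduction, we map $m$ queries by a random linear map into a planted instance with $m^{1+\Omega(1)}$ points. Only a constant number of queries land on any one point, which lets the adversary reproduce the resulting correlated errors.

\section{Preliminaries}\label{sec:pre}
\paragraph{Notation.}
We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$. For a vector $u$, let $u_S$ be $u$ with the entries outside $S$ set to zero, and let $v\cdot u=\sum_\beta v(\beta)u(\beta)$. Sample sizes are rounded up without comment.

Throughout, $\rho=1/2-\delta$ with $0<\delta\le1/4$. A smaller outlier rate reduces to this case by marking extra points and leaving their answers unchanged. We scale $f$ so that $\|f\|_2\le1$. Our algorithms use $\eps$ only to set their numerical precision.

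\paragraph{Fourier transform.}
On the cube $D=\FF_2^n$, the frequency set is $\Xi=\FF_2^n$ and $\chi_\xi(x)=(-1)^{\langle\xi,x\rangle}$. On the torus $D=\mathbb R/\mathbb Z$, it is $\Xi=[-F,F]\cap\mathbb Z$ with $F\ge2$, and $\chi_\xi(x)=e^{2\pi\mathrm i\xi x}$. We assume $k\le N=|\Xi|$. Norms of functions refer to the uniform probability measure. A function is $k$-Fourier-sparse if it is a combination of at most $k$ characters $\chi_\xi$ with $\xi\in\Xi$.

For a finite subgroup $U\le D$, let $\wh U$ be its group of characters, and let $[\xi]\in\wh U$ be the restriction of $\chi_\xi$ to $U$. We say that $U$ \emph{isolates} $W\subseteq\Xi$ if $\xi\mapsto[\xi]$ is injective on $W$.

\paragraph{Concentration.}
Besides Hoeffding's inequality, we use two standard results. The second is needed only for the tradeoff.

\begin{fact}[{\cite[Theorem 1.4]{Tro12}}]\label{fact:bern}
Let $X_i$ be independent Hermitian $s\times s$ matrices with $\E X_i=0$, $\|X_i\|\le R$ and $\|\sum_i\E X_i^2\|\le\Sigma$. Then
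$\Pr[\|\sum_iX_i\|\ge\lambda]\le2s\exp(-\lambda^2/(2\Sigma+2R\lambda/3))$.
\end{fact}

\begin{fact}[{\cite{RV08}, in the form of \cite[Theorem 12.31]{FR13}}]\label{fact:rip}
There is a constant $C$ with the following property. Let $U$ be an abelian group of order $B$, let $\theta\in(0,1)$, and draw $m\ge Cs\theta^{-2}\ln^4B$ independent uniform points $b_i\in U$. With probability at least $1-B^{-\ln^3B}$, every combination $h$ of at most $s$ characters satisfies $\big|\frac1m\sum_i|h(b_i)|^2-\|h\|_2^2\big|\le\theta\|h\|_2^2$.
\end{fact}

\section{Semidefinite Program Decoding for random outliers}\label{sec:sdp}
This section is deterministic. Let $\Gamma$ be an index set of size $d\ge k$. A \emph{sample} consists of rows $v_1,\dots,v_m\in\CC^\Gamma$ with entries of modulus one, answers $y_1,\dots,y_m\in\CC$, and a hidden vector $\iota\in\{0,1\}^m$ indicating the inliers. For $w\in\mathbb R^m$ put
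\[
G(w)=\frac1m\sum_iw_i\overline{v_i}v_i^\top,\qquad\text{so that}\qquad u^*G(w)u=\frac1m\sum_iw_i|v_i\cdot u|^2 .
\]
The sample is \emph{$\theta$-balanced on $S\subseteq\Gamma$} if the $S\times S$ submatrices of $G(\iota)-(1-\rho)I$ and $G(\mathbf1-\iota)-\rho I$ have operator norm at most $\theta$. This property passes to subsets of $S$.

\begin{theorem}\label{thm:sdp}
Let $u\in\CC^\Gamma$ be $k$-sparse with $\|u\|_2\le1$, and let $\sigma^2=\frac1m\sum_i\iota_i|y_i-v_i\cdot u|^2$. Given the rows, the answers, $k$, $\delta$ and a precision $\kappa\in(0,1)$, one can compute $\wt u$ with
\[
\|\wt u-u\|_2\le2\sigma/\sqrt\delta+\kappa
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] We have $d=k$, and the sample is $\frac\delta2$-balanced on $\Gamma$. The time is $\poly(k,m,\frac1\delta,\log\frac1\kappa)$.
\item[(b)] An integer $1\le t\le k$ is given, and the sample is $\frac{\delta t}{2k}$-balanced on every set of size at most $4t$. The time is $\poly(d^t,m,\frac1\delta,\log\frac1\kappa)$.
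\end{enumerate}
\end{theorem}

We describe the program for case (b), with $\theta=\delta t/(2k)$. There are three kinds of indeterminates: complex $c_\beta$ for the coefficients, real $z_\beta$ for the support, and real $w_i$ for the inliers. We reduce all polynomials by $z_\beta^2=z_\beta$ and write $z_A=\prod_{\beta\in A}z_\beta$.

Consider the monomials of degree at most $2t$ in $z$, at most one in $w$, and at most two in the real and imaginary parts of $c$. The program has one unknown $\pE[q]\in[-1,1]$ for each such monomial $q$, and $\pE$ is extended linearly over $\CC$. An \emph{affine form} is a polynomial $\phi_0+\sum_\beta\phi_\beta c_\beta$ with complex coefficients. The constraints are as follows.
\begin{enumerate}
\item[(C1)] $\pE[1]=1$. For each $i$ and each affine form $\phi$, both $\pE[w_i|\phi|^2]\ge0$ and $\pE[(1-w_i)|\phi|^2]\ge0$.
\item[(C2)] $\pE[(\sum_\beta z_\beta-k)q]=0$ for each monomial $q$ of degree less than $2t$ in $z$. If $q$ also has degree at most one in $c$, then $\pE[(1-z_\beta)c_\beta q]=0$ for each $\beta$.
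\item[(C3)] For each $A$ with $|A|\le2t$, and each vector $\Phi$ of affine forms with at most $4t$ non-zero entries,
\[
\big|\pE[z_A\,\Phi^*(G(w)-(1-\rho)I)\Phi]\big|\le\theta\,\pE[z_A\|\Phi\|_2^2].
\]
\end{enumerate}
In case (a) we omit $z$ and (C2), and impose (C3) with $A=\emptyset$, $\theta=\delta/2$ and no restriction on $\Phi$.

Once $A$ and the support of $\Phi$ are fixed, (C3) says that two Hermitian forms in the coefficients of $\Phi$ are positive semidefinite. The inequalities in (C1) are of the same kind. So this is a semidefinite program of size $\poly(d^t,m)$ in case (b) and $\poly(k,m)$ in case (a).

\begin{algorithm}[H]
\caption{Semidefinite decoding}
\begin{algorithmic}[1]
\State Project each $y_i$ onto the disc of radius $\sqrt k$.
\State Minimize $\frac1m\sum_i\pE[w_i|y_i-v_i\cdot c|^2]$ subject to the constraints.
\State \Return $\wt u=\pE[c]$, or $0$ if no solution is found.
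\end{algorithmic}
\end{algorithm}

The analysis rests on the next lemma, which we prove in Section~\ref{sec:boost}.

\begin{lemma}\label{lem:boost}
Under the hypotheses of Theorem~\ref{thm:sdp}, let $\pE$ be feasible and put $h=c-u$. If $M$ is either $G(w)-(1-\rho)I$ or $G(\mathbf1-\iota)-\rho I$, then $|\pE[h^*Mh]|\le\frac\delta2\pE\|h\|_2^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
Since $|v_i\cdot u|\le\sqrt k$, the projection does not increase $\sigma$. Let $W\supseteq\supp(u)$ have size $k$. Evaluation at $(c,z,w)=(u,1_W,\iota)$ is feasible, so the optimum is at most $\sigma^2$. Let $\pE$ be optimal. As $1-2\rho=2\delta$, Lemma~\ref{lem:boost} gives
\[
\delta\,\pE\|h\|_2^2\le\pE[h^*G(w)h]-\pE[h^*G(\mathbf1-\iota)h]
=\frac1m\sum_i\pE\big[(w_i-1+\iota_i)|v_i\cdot h|^2\big].
\]
By (C1), the terms with $\iota_i=0$ are at most zero. For the other terms, write $v_i\cdot h=(y_i-v_i\cdot u)-(y_i-v_i\cdot c)$. The identity $2|a|^2+2|b|^2-|a-b|^2=|a+b|^2$ and (C1) give
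\[
\pE[w_i|v_i\cdot h|^2]\le2|y_i-v_i\cdot u|^2+2\,\pE[w_i|y_i-v_i\cdot c|^2].
\]
Every term of the objective is non-negative, so summing over the inliers yields $\delta\,\pE\|h\|_2^2\le4\sigma^2$. Finally, $\pE\|c-\wt u\|_2^2\ge0$ implies $\|\wt u-u\|_2^2\le\pE\|h\|_2^2$.

It remains to account for precision. The unknowns lie in $[-1,1]$. After rounding the data and relaxing each constraint slightly, the ellipsoid method \cite{GLS88} finds a point that is feasible and optimal to within $\kappa'$, in time polynomial in the size of the program and $\log(1/\kappa')$. The proof above and that of Lemma~\ref{lem:boost} only add up instances of the constraints and of the bound on the objective. The number of instances, their multipliers and the coefficients of their affine forms are polynomially bounded in the size of the program and $1/\delta$. So it suffices to take $\kappa'$ to be $\kappa^2$ divided by such a polynomial.
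\end{proof}

\subsection{Proof of Lemma~\ref{lem:boost}}\label{sec:boost}
We first show that both choices of $M$ satisfy
\begin{equation}\label{eq:local}
|\pE[z_A\Phi^*M\Phi]|\le\theta\,\pE[z_A\|\Phi\|_2^2]
\end{equation}
for all $A$ and $\Phi$ allowed in (C3). For the first choice this is (C3). For the second, balance makes the constant matrices $\theta I\pm M$ positive semidefinite on the support of $\Phi$. Hence $\Phi^*(\theta I\pm M)\Phi$ is a sum of terms $|\phi|^2$, and (C3) implies $\pE[z_A|\phi|^2]\ge0$. This proves \eqref{eq:local}. In case (a), taking $\Phi=h$ finishes the proof.

In case (b), fix $W\supseteq\supp(u)$ of size $k$. Let $J=(T,T')$ range over the pairs with $T\subseteq\Gamma$, $T'\subseteq W$ and $|T|=|T'|=t$. Define
\[
\pi_J=z_T\Big/\binom kt^2,\qquad h^J=h_{(T\setminus W)\cup T'} .
\]
One may think of $\pi_J$ as the probability of drawing $T$ from the support of $z$ and $T'$ from $W$. We claim that for every $q$ in the domain of $\pE$ with degree at most $t$ in $z$,
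\begin{equation}\label{eq:avg}
\sum_J\pE[\pi_Jq]=\pE[q],\qquad\sum_J\pE[\pi_Jh^J_\beta q]=\frac tk\,\pE[h_\beta q].
\end{equation}
In the second identity, $q$ is also assumed to have degree at most one in $c$.

To see this, fix $A$ with $|A|\le1$, and let $e_s$ be the sum of $z_T$ over the sets $T\supseteq A$ of size $s$. Then
\[
\Big(\sum_\beta z_\beta-k\Big)e_s=(s+1-|A|)e_{s+1}-(k-s)e_s .
\]
Applying (C2) for $s=|A|,\dots,t-1$ gives $\pE[e_tq]=\binom{k-|A|}{t-|A|}\pE[z_Aq]$. With $A=\emptyset$ this is the first identity. It also gives the second for $\beta\in W$, because a $t/k$ fraction of the sets $T'$ contain $\beta$. For $\beta\notin W$ we have $h_\beta=c_\beta$. Taking $A=\{\beta\}$, the sum in question equals $\frac tk\pE[z_\beta c_\beta q]$, which is $\frac tk\pE[c_\beta q]$ by (C2).

Now apply \eqref{eq:avg} and its complex conjugate to each term of $h^*Mh$:
\[
\frac{t^2}{k^2}\,\pE[h^*Mh]=\sum_{J,J'}\pE\big[\pi_J\pi_{J'}\operatorname{Re}\big((h^J)^*Mh^{J'}\big)\big].
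\]
Put $\Phi_\pm=h^J\pm h^{J'}$, so that $4\operatorname{Re}((h^J)^*Mh^{J'})=\Phi_+^*M\Phi_+-\Phi_-^*M\Phi_-$. Each $\Phi_\pm$ has at most $4t$ non-zero entries, and $\pi_J\pi_{J'}$ is a positive multiple of some $z_A$ with $|A|\le2t$. By \eqref{eq:local} and the parallelogram identity,
\[
\frac{t^2}{k^2}\,|\pE[h^*Mh]|\le\frac\theta2\sum_{J,J'}\pE\big[\pi_J\pi_{J'}(\|h^J\|_2^2+\|h^{J'}\|_2^2)\big]=\theta\,\frac tk\,\pE\|h\|_2^2 .
\]
The equality uses \eqref{eq:avg} and $\|h^J\|_2^2=\sum_\beta h^J_\beta\overline{h_\beta}$. Since $\theta k/t=\delta/2$, the lemma follows.\qed

\section{Sparse recovery over the Boolean cube under random outliers}\label{sec:cube}

\begin{theorem}\label{thm:cube}
There are a constant $C$ and a non-adaptive algorithm with the following guarantee. Given $k$, $n$, $\delta\in(0,1/4]$ and $\eps\in(0,1)$ with $2^n\ge C(k/\delta)^2\log(k/\delta)$, it makes
\[
O\left(\frac{kn\log2k+k^2\log(k/\delta)}{\delta^2}\right)
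\]
queries and runs in time $\poly(k,n,1/\delta,\log(1/\eps))$. For every $f:\{0,1\}^n\to\CC$ with $\|f\|_2\le1$, under $(\frac12-\delta,\eps)$ random outlier noise, with probability $0.99$ it outputs a $k$-Fourier-sparse $g$ such that:
\begin{enumerate}
\item[(i)] $\|g-f\|_2\lesssim(\eps+\tail_k(f))/\delta$;
\item[(ii)] if $f$ has exactly $k$ non-zero coefficients, each of modulus at least $C\eps/\sqrt\delta$, then $\supp(\wh g)=\supp(\wh f)$ and $\|g-f\|_2\lesssim\eps/\sqrt\delta$.
\end{enumerate}
\end{theorem}

The condition on $2^n$ asks that the cube be at least as large as the second term of the query bound. Some condition is needed, since for $k=2^n$ no outlier can be corrected. In the easier model where every query receives a new mark, the condition can be dropped: add $O(\log(k/\delta))$ dummy coordinates, and delete the frequencies of $g$ that involve them.

\begin{theorem}\label{thm:trade}
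Let $1\le t\le k$ be an integer, and let $n\ge C\log(k/\delta)$ for a large constant $C$. The guarantees of Theorem~\ref{thm:cube} can be achieved with
$O\big((k^2/t+kn)\,\delta^{-2}\log^4(k/\delta)\big)$
non-adaptive queries in time $(k/\delta)^{O(t)}\poly(n,\log(1/\eps))$.
\end{theorem}

The domain enters the proofs only through the next two claims.

\begin{claim}\label{clm:hash}
Let $10^3k^2\le B_0\le2^n$. We can efficiently sample a subgroup $U$ of order $B\in[B_0,2B_0)$ that isolates any fixed set of $k$ frequencies with probability at least $1-10^{-3}$.
\end{claim}
\begin{proof}
Take a uniformly random subspace of dimension $\lceil\log_2B_0\rceil$. A fixed non-zero vector is orthogonal to it with probability at most $1/B$. Apply a union bound to the $\binom k2$ differences.
\end{proof}

\begin{claim}\label{clm:code}
For an absolute constant $\gamma\in(0,1)$, there are shifts $a_1,\dots,a_L\in D$ with $L=O(\log N)$ and a procedure \textsc{Locate} with the following property. If $\xi\in\Xi$ and $s\in\CC^L$ satisfy $|s_j-\chi_\xi(a_j)|\le1/4$ for all but at most $\gamma L$ indices $j$, then \textsc{Locate}$(s)=\xi$. The construction and \textsc{Locate} take time $\poly(\log N)$.
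\end{claim}
\begin{proof}
Let $\xi\mapsto(\langle\xi,a_j\rangle)_{j\le L}$ be an explicit binary linear code of constant rate that is decodable in polynomial time from a constant fraction $\gamma$ of errors \cite{Jus72}. Read one bit from the sign of each $\operatorname{Re}s_j$, and decode.
\end{proof}

Both theorems use Algorithm~\ref{alg:main}, with different parameters. Below, $C_1$ is a large constant and $C_2$ is large in terms of $C_1$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & Choice I (polynomial time, $t=1$) & Choice II (tradeoff)\\ \hline
$B_0$ & $C_1(k/\delta)^2\log(k/\delta)$ & $(C_2k/\delta)^5$\\
$m_0$ & $C_1(k/\delta)^2\log B$ & $C_1(k/\delta)^2t^{-1}\log^4B$\\
$m_1=\dots=m_L$ & $C_1k\delta^{-2}\big(\log2k+\frac kL\log B\big)$ & $C_1k\delta^{-2}\log^4B$
\end{tabular}
\end{center}

\begin{algorithm}[H]
\caption{Sparse recovery under random outliers}\label{alg:main}
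\begin{algorithmic}[1]
\State Choose $U$ and $a_1,\dots,a_L$ by Claims \ref{clm:hash} and \ref{clm:code}. Set $a_0=0$ and draw $x_0\in D$ uniformly.
\State For $j=0,\dots,L$, draw $m_j$ independent uniform points $b_{j,i}\in U$ and query $x_{j,i}=x_0+a_j+b_{j,i}$. Reuse the answer if a point recurs. \emph{Batch $j$} is the sample with rows $(\beta(b_{j,i}))_{\beta\in\wh U}$.
\State Apply Theorem~\ref{thm:sdp}(b) to batch $0$, with $\Gamma=\wh U$ and $\kappa=\eps$, to get $\wt u_0$.
\State Let $S\subseteq\wh U$ index the $k$ entries of $\wt u_0$ of largest modulus.
\State For $j=1,\dots,L$, apply Theorem~\ref{thm:sdp}(a) to batch $j$, with $\Gamma=S$ and $\kappa=\eps$, to get $\wt u_j$.
\State For each $\beta\in S$ with $\wt u_0(\beta)\ne0$, run \textsc{Locate} on $(\wt u_j(\beta)/\wt u_0(\beta))_{1\le j\le L}$. Keep $\beta$ if the result is a frequency $\xi_\beta\in\Xi$ with $[\xi_\beta]=\beta$.
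\State \Return $g(x)=\sum_{\beta\text{ kept}}\wt u_0(\beta)\chi_{\xi_\beta}(x-x_0)$.
\end{algorithmic}
\end{algorithm}

The adversary can influence $S$ after seeing every batch. For this reason the second part of the next lemma covers all sets at once. We prove it in Section~\ref{sec:bal}.

\begin{lemma}\label{lem:bal}
For either choice of parameters and any fixed $U$ of order $B\ge B_0$, the following hold with probability at least $1-3\cdot10^{-3}$.
\begin{enumerate}
\item[(P1)] Batch $0$ is $\frac{\delta t}{2k}$-balanced on every set of size at most $4t$.
\item[(P2)] For every $\Gamma\subseteq\wh U$ of size at most $2k$, at most $\gamma L/4$ of the batches $1,\dots,L$ fail to be $\frac\delta2$-balanced on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:cube} and \ref{thm:trade}]
The algorithm makes at most $m_0+Lm_1$ queries, and $B=\poly(k/\delta)$. This gives the stated query bounds. The time bounds follow from Theorem~\ref{thm:sdp}.

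Let $W\subseteq\Xi$ index the $k$ largest coefficients of $f$. Put $f^\star=\sum_{\xi\in W}\wh f(\xi)\chi_\xi$ and $\nu=\eps+\tail_k(f)$, and define
\[
\tau_j^2=\frac1{m_j}\sum_i\big(\eps+|f(x_{j,i})-f^\star(x_{j,i})|\big)^2 .
\]
Each $x_{j,i}$ is uniform in $D$, so $\E\tau_j^2\le\nu^2$. Let $K=4000/\gamma$. By Markov's inequality, with probability at least $1-2\cdot10^{-3}$ we have $\tau_0^2\le K\nu^2$, and $\tau_j^2\le K\nu^2$ for all but $\gamma L/4$ indices $j\ge1$. Assume this, (P1), (P2), and that $U$ isolates $W$. The total probability of failure is at most $6\cdot10^{-3}$.

Define $u_j\in\CC^{\wh U}$ by $u_j([\xi])=\wh f(\xi)\chi_\xi(x_0+a_j)$ for $\xi\in W$, with all other entries zero. Then $u_j$ is $k$-sparse, $\|u_j\|_2\le1$, and
\[
f^\star(x_0+a_j+b)=\sum_\beta u_j(\beta)\beta(b)\quad(b\in U),\qquad u_j([\xi])=\chi_\xi(a_j)u_0([\xi])\quad(\xi\in W).
\]

\emph{The first batch.} Theorem~\ref{thm:sdp}(b) applies with $\sigma\le\tau_0$ and gives $\|\wt u_0-u_0\|_2\lesssim\nu/\sqrt\delta$. Let $\mu=\|(u_0)_{\wh U\setminus S}\|_2$. Since $(\wt u_0)_S$ is a nearest $k$-sparse vector to $\wt u_0$,
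\begin{equation}\label{eq:mu}
\mu\le\|u_0-(\wt u_0)_S\|_2\le2\|u_0-\wt u_0\|_2\lesssim\nu/\sqrt\delta .
\end{equation}

\emph{The other batches.} Call $j\ge1$ \emph{good} if $\tau_j^2\le K\nu^2$ and batch $j$ is $\frac\delta2$-balanced on $S\cup\{[\xi]:\xi\in W\}$. All but at most $\gamma L/2$ indices are good. For a good $j$ we apply Theorem~\ref{thm:sdp}(a) with target $(u_j)_S$. The residual at a row $v$ with query point $x$ is
\[
\big(y(x)-f^\star(x)\big)+v\cdot(u_j)_{\wh U\setminus S}.
\]
The vector $(u_j)_{\wh U\setminus S}$ has norm $\mu$, and the batch is balanced on its support. Hence $\sigma^2\le2\tau_j^2+2(1-\rho+\delta/2)\mu^2\lesssim\nu^2+\mu^2$. Write $e_j(\beta)=|\wt u_j(\beta)-u_j(\beta)|$ and $\Delta=(\nu+\mu)/\sqrt\delta$. We have shown that
\begin{equation}\label{eq:batch}
\sum_{\beta\in S}e_j(\beta)^2\lesssim\Delta^2\qquad\text{for $j=0$ and for every good $j$.}
\end{equation}

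\emph{Missed frequencies.} Let $\xi\in W$, and suppose that $\beta=[\xi]$ lies in $S$ and $u_0(\beta)\ne0$. Call $\beta$ \emph{missed} unless it is kept with $\xi_\beta=\xi$. If $e_0(\beta)$ and $e_j(\beta)$ are both at most $|u_0(\beta)|/10$, then
\[
\left|\frac{\wt u_j(\beta)}{\wt u_0(\beta)}-\chi_\xi(a_j)\right|\le\frac{e_j(\beta)+e_0(\beta)}{|\wt u_0(\beta)|}\le\frac29<\frac14 .
\]
So if $\beta$ is missed, Claim~\ref{clm:code} leaves two possibilities. Either $e_0(\beta)>|u_0(\beta)|/10$, or $e_j(\beta)>|u_0(\beta)|/10$ for more than $\gamma L$ indices, of which at least $\gamma L/2$ are good. In both cases
\[
|u_0(\beta)|^2\le100\,e_0(\beta)^2+\frac{200}{\gamma L}\sum_{j\text{ good}}e_j(\beta)^2 .
\]
Summing and using \eqref{eq:batch}, we get $\sum_{\beta\text{ missed}}|u_0(\beta)|^2\lesssim\Delta^2$.

\emph{The error.} Expand $\|g-f^\star\|_2^2$ by Parseval's identity and group the frequencies by their restriction $\beta$. A character $\beta\notin S$ contributes $|u_0(\beta)|^2$. A missed one contributes at most $|u_0(\beta)|^2+|\wt u_0(\beta)|^2\le3|u_0(\beta)|^2+2e_0(\beta)^2$. Any other $\beta\in S$ contributes at most $e_0(\beta)^2$. Therefore
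\[
\|g-f\|_2\le\|g-f^\star\|_2+\nu\lesssim(\nu+\mu)/\sqrt\delta .
\]
With \eqref{eq:mu}, this proves (i).

In case (ii) we have $\nu=\eps$. For large $C$, the bound \eqref{eq:mu} is smaller than every non-zero coefficient, so $\mu=0$ and $\|g-f\|_2\lesssim\eps/\sqrt\delta$. This error is also smaller than every non-zero coefficient, so $\supp(\wh f)\subseteq\supp(\wh g)$. The two sets are equal because $g$ is $k$-Fourier-sparse.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bal}}\label{sec:bal}
Fix $x_0$ and the shifts, and let $\iota(x)$ indicate that $x$ is an inlier.

\paragraph{Choice I.}
Call $j$ \emph{typical} if every $\beta\in\wh U$ satisfies
\[
\big|\E_{b\in U}[\iota(x_0+a_j+b)\beta(b)]-(1-\rho)1_{\beta=1}\big|\le\frac\delta{16k}.
\]
The $B$ marks on a coset are independent. By Hoeffding's inequality, $j$ fails to be typical with probability at most $4B\exp(-\Omega(B\delta^2/k^2))\le10^{-4}\gamma$. By Markov's inequality, with probability at least $1-10^{-3}$ the index $0$ is typical and at most $\gamma L/8$ other indices are not. Fix such marks.

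The only randomness left is in the points $b_{j,i}$, which are independent. The $(\beta,\beta')$ entry of $G(\iota)$ is an empirical average of $\iota\cdot\overline\beta\beta'$, and $\E\,G(\mathbf1)=I$. So for a typical batch, all entries of
\[
\E\,G(\iota)-(1-\rho)I\qquad\text{and}\qquad\E\,G(\mathbf1-\iota)-\rho I
\]
have modulus at most $\delta/(16k)$.

In batch $0$, the entries of $G(\iota)$ and $G(\mathbf1-\iota)$ consist of $2B$ empirical averages. By Hoeffding's inequality, with probability at least $1-10^{-3}$ they are all within $\delta/(16k)$ of their means. A matrix of order at most four with entries of modulus at most $\delta/(8k)$ has norm at most $\delta/(2k)$. This proves (P1).

For (P2), it suffices to consider $|\Gamma|=2k$. Fix $\Gamma$ and a typical $j\ge1$. Restricted to $\Gamma$, the two matrices displayed above have norm at most $\delta/8$. A summand $Y=\iota_i\overline{v_i}v_i^\top$ satisfies $0\preceq Y\preceq2kI$ and $\E Y^2=2k\,\E Y\preceq2kI$, and the same holds with $1-\iota_i$ in place of $\iota_i$. Apply Fact~\ref{fact:bern} to the centered summands, with $R=2k$, $\Sigma=2km_1$ and $\lambda=\delta m_1/4$. The batch fails to be $\frac\delta2$-balanced on $\Gamma$ with probability at most
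\[
q=8k\exp\big(-\Omega(m_1\delta^2/k)\big)\le\exp\Big(-\Omega(C_1)\big(1+\tfrac kL\log B\big)\Big).
\]
The batches are independent. So the probability that more than $\gamma L/8$ typical batches fail on some $\Gamma$ is at most
\[
B^{2k}\,2^L\,q^{\gamma L/8}\le B^{2k}\,2^L\exp\big(-\Omega(C_1\gamma)(L+k\log B)\big)\le10^{-3}.
\]
Adding the batches that are not typical gives (P2).

\paragraph{Choice II.}
Let $(s,\theta)$ be $(4t,\frac{\delta t}{2k})$ for $j=0$ and $(2k,\frac\delta2)$ for $j\ge1$. In both cases $m_j\ge\frac{C_1}{16}s\theta^{-2}\log^4B$. Batch $j$ repeats a point with probability at most $m_j^2/B\le10^{-5}\gamma$. Up to this error in total variation, its marks are independent of each other and of its points.

By Hoeffding's inequality, the fractions of inliers and outliers are within $\theta/4$ of $1-\rho$ and $\rho$, except with probability $10^{-5}\gamma$. Both fractions are then at least $1/8$. Condition on the marks, and apply Fact~\ref{fact:rip} with accuracy $\theta/2$ to the inliers and to the outliers separately. It follows that, except with total probability $10^{-4}\gamma$, the batch is $\theta$-balanced on all sets of size at most $s$. This gives (P1), and Markov's inequality gives (P2).\qed

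\section{Sparse recovery of periodic signals under random outliers}\label{sec:torus}

\begin{theorem}\label{thm:torus}
Given $k$, $F$, $\delta\in(0,1/4]$ and $\eps\in(0,1)$, a non-adaptive algorithm makes
\[
O\left(\frac{k\log2k\log F+k^2\log(k/\delta)}{\delta^2}\right)
\]
queries and runs in time $\poly(k,\log F,1/\delta,\log(1/\eps))$. Distinct queries are at least $1/\poly(k,\log F,1/\delta)$ apart. For every $f:[0,1)\to\CC$ with $\|f\|_2\le1$, under $(\frac12-\delta,\eps)$ random outlier noise, with probability $0.99$ it outputs a $k$-Fourier-sparse $g$ satisfying (i) and (ii) of Theorem~\ref{thm:cube}. In (ii), the frequencies of $f$ are assumed to lie in $[-F,F]$.

For any integer $1\le t\le k$, the same guarantees can be achieved with $O((k^2/t+k\log F)\delta^{-2}\log^4Z)$ queries in time $Z^{O(t)}\poly(\log(1/\eps))$, where $Z=(k/\delta)\log F$.
\end{theorem}

We need versions of the two claims that depended on the domain. The first is the prime modulus argument used in \cite{CD20}.

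\begin{claim}\label{clm:hashT}
Let $B_0\ge k$. We can efficiently sample a subgroup $U$ of the torus, of order $B_0\le B\le\poly(B_0,\log F)$, that isolates any fixed set of $k$ frequencies with probability at least $1-10^{-3}$.
\end{claim}
\begin{proof}
Choose $B$ uniformly among the first $\lceil10^3k^2\log_22F\rceil$ primes above $B_0$, and let $U=\frac1B\mathbb Z/\mathbb Z$. Two frequencies have the same restriction exactly when $B$ divides their difference. Each of the $\binom k2$ differences has at most $\log_22F$ prime factors.
\end{proof}

The second concatenates a Chinese remainder code \cite{Man76,GRS00} with a random inner code.

\begin{lemma}\label{lem:codeT}
Claim~\ref{clm:code} holds on the torus with $\gamma=1/64$, by a randomized construction that succeeds with probability at least $1-10^{-3}$. Every shift is a rational number with denominator $O(\log^2F)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
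Run Algorithm~\ref{alg:main} with Claim~\ref{clm:hashT} and Lemma~\ref{lem:codeT}. The analysis of Section~\ref{sec:cube} applies, with an additional failure probability of $10^{-3}$. Now $B=\poly(Z)$, which gives the time bounds and the query bound for Choice~II.

Choice~I uses $O((k^2\log Z+k\log2k\log F)/\delta^2)$ queries. This has the stated form, because $\ln x\le x$ with $x=(\ln F)/k$ gives $k^2\ln\ln F\le k^2\ln k+k\ln F$. Finally, the difference of two query points is a rational number with denominator $O(B\log^4F)$, which gives the separation.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:codeT}}
Let $\lambda$ be the larger of $\lceil\log_24F\rceil$ and a sufficiently large constant. Put $r=\lceil\lambda/\log_2\lambda\rceil$, so that $\lambda^r\ge4F$. Choose $r$ distinct primes in $[\lambda^2,2\lambda^2]$. For each such prime $p$, draw a \emph{block} of $\lceil C\log\lambda\rceil$ independent uniform shifts from $\frac1p\mathbb Z/\mathbb Z$, where $C$ is a large constant. There are $L=O(\log F)$ shifts in all.

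By Hoeffding's inequality and a union bound over at most $2r\lambda^2$ pairs, the following holds with probability at least $1-10^{-3}$. For every $p$ and every $\zeta\not\equiv0\pmod p$, the average of $\operatorname{Re}\chi_\zeta(a)$ over the block of $p$ is at most $1/4$. The average of $|\chi_\zeta(a)-1|^2$ is then at least $3/2$. Since this quantity never exceeds $4$, more than a quarter of the block has $|\chi_\zeta(a)-1|>1/2$.

Given $s$, the procedure searches, for each $p$, for a residue $\zeta$ with $|s_j-\chi_\zeta(a_j)|\le1/4$ on at least $7/8$ of the block. It takes $0$ if there is none. There is at most one such residue, because the characters of two of them would be within $1/2$ of each other on $3/4$ of the block. So $\xi\bmod p$ is found unless more than $1/8$ of the block is inaccurate. As at most $L/64$ entries are inaccurate, at most $r/8$ residues are wrong.

Let $P\ge\lambda^{2r}$ be the product of the primes, and let $X\in[0,P)$ have the residues found. The product $E$ of the primes with a wrong residue is at most $E_0=\lfloor\lambda^{3r/8}\rfloor$. We have $X-\xi=bP/E$ for some integer $b$, so
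\[
\left|\frac XP-\frac bE\right|\le\frac FP\le\frac1{4\lambda^r}<\frac1{2E_0^2}.
\]
At most one fraction with denominator at most $E_0$ is this close to $X/P$, and the continued fraction algorithm finds it in polynomial time \cite[Chapter 6]{Sch86}. The procedure returns $X-P\cdot b/E=\xi$.\qed

\section{Lower bounds under random outliers}\label{sec:lower}
For $k=2^r$, let $\mathcal A_{n,k}$ be the set of indicators of affine subspaces of $\FF_2^n$ of codimension $r$. Each has exactly $k$ non-zero Fourier coefficients, all equal to $\pm1/k$. An algorithm \emph{learns} $\mathcal A_{n,k}$ if it identifies every member with probability $0.99$ under $(\rho,0)$ random outlier noise. Any algorithm with the guarantee of Theorem~\ref{thm:cube}, or that of \cite{CD20}, does so: take $\eps$ to be a small multiple of $\delta/k$ and round the coefficients.

\begin{theorem}\label{thm:info}
If $2\le k\le2^{n/2}$, every non-adaptive algorithm that learns $\mathcal A_{n,k}$ makes $\Omega(kn\log k/\delta^2)$ queries.
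\end{theorem}
\begin{proof}
Let $f=1_V$ be uniform in $\mathcal A_{n,k}$, and answer $1-f(x)$ at each outlier. Fix coins for the algorithm that achieve its average success probability. Let $Y$ be the vector of answers at its $m$ distinct queries. Given $V$, these are independent, with law $\mathrm{Ber}(1-\rho)$ on $V$ and $\mathrm{Ber}(\rho)$ elsewhere. Each query lies in $V$ with probability $1/k$. Hence
\[
I(V;Y)\le\E_V\,\mathrm{KL}\big(\mathrm{Law}(Y\mid V)\,\big\|\,\mathrm{Ber}(\rho)^{\otimes m}\big)
=\frac mk\cdot2\delta\ln\frac{1+2\delta}{1-2\delta}\le\frac{16\delta^2m}k .
\]
Graphs of affine maps $\FF_2^{n-r}\to\FF_2^r$ already give $2^{r(n-r+1)}$ choices of $V$. Fano's inequality therefore gives $I(V;Y)\ge(0.99\,r(n-r+1)-1)\ln2=\Omega(rn)$.
\end{proof}

\begin{remark}
A weaker bound holds for adaptive algorithms on both domains. Let $\delta$ be constant, $N\ge2k$, $\eps=\Theta(1/k)$, and $f=\frac1k\sum_{\xi\in W}\chi_\xi$ with $|W|=k$. An oracle that rounds to a grid of mesh $\eps$ has $O(k^2)$ possible answers. Identifying $W$ among $\binom Nk$ sets thus takes $\Omega(k\log(N/k)/\log2k)$ queries.
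\end{remark}

\subsection{The quadratic term and planted subspaces}
For constants $p,\alpha\in(0,1)$, define the problem $\mathsf{PS}(p,\alpha)$ as follows. Let $V\subseteq\FF_2^\ell$ be a uniformly random affine subspace of dimension $\lfloor\alpha\ell\rfloor$. Let $R$ contain each point of $\FF_2^\ell$ independently with probability $p$. Given the table of $1_{V\cup R}$, find $V$.

The input has length $2^\ell$, so polynomial time means $2^{O(\ell)}$. For $\alpha>1/2$ and $p<1/2$, Theorem~\ref{thm:cube} with $n=\ell$ solves the problem in polynomial time. We know of no such algorithm for $\alpha<1/2$.

\begin{theorem}\label{thm:planted}
Fix $\rho$ and constants $c\in(0,1)$ and $C_0\ge2$. Suppose that a non-adaptive algorithm learns $\mathcal A_{n,k}$ whenever $n\ge C_0\log_2k$, using $k^{2-c}\poly(n)$ queries and $\poly(k,n)$ time. Then for some constants $p>0$ and $\alpha<1/2$, the problem $\mathsf{PS}(p,\alpha)$ can be solved in time $2^{O(\ell)}$ with probability $0.99-o(1)$.
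\end{theorem}
\begin{proof}
Choose $\alpha<1/2$ with $(2-c)(1-\alpha)<1$. Put $k=2^{\ell-\lfloor\alpha\ell\rfloor}$ and $n=\lceil C_0\ell\rceil$. For some constant $b>0$ and all large $\ell$, the query set $Q$ has size at most $2^{(1-b)\ell}$. Set $j=\lceil1/b\rceil$, $s=2^{j-1}$ and $p=\rho^s$.

Given an instance, draw a uniformly random linear map $H:\FF_2^n\to\FF_2^\ell$. Run the algorithm, answering each query $x$ with $1_{V\cup R}(Hx)$. With probability $1-o(1)$ the map $H$ is onto. In that case $f=1_V\circ H$ belongs to $\mathcal A_{n,k}$, and $V$ can be computed from $f$ and $H$ in time $2^{O(\ell)}$. It remains to show that a legal adversary could have produced our answers.

Any $j+1$ affinely independent points have a common image under $H$ with probability $2^{-\ell j}$. The probability that this happens for some such points of $Q$ is at most
\[
|Q|^{j+1}2^{-\ell j}\le2^{\ell(1-b(j+1))}\le2^{-b\ell}.
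\]
Otherwise, each fiber $Q_\omega=\{x\in Q:Hx=\omega\}$ lies in an affine subspace of dimension $j-1$, and so has at most $s$ points.

Fix $V$ and a surjective $H$, and consider the following adversary for $f$. If some fiber has more than $s$ points, it answers truthfully. Otherwise it forms a set $R'\subseteq\FF_2^\ell$. It includes $\omega$ when all points of $Q_\omega$ are outliers and an independent coin of bias $\rho^{s-|Q_\omega|}$ comes up heads. It then answers $1_{V\cup R'}(Hx)$.

This adversary errs only at outliers, so the algorithm outputs $f$ against it with probability $0.99$. The fibers are disjoint. Hence, given $H$, $V$ and the coins of the algorithm, $R'$ contains each point independently with probability $\rho^s=p$ whenever the fibers are small. So our simulation has the same distribution as this interaction, outside an event of probability $o(1)$.
\end{proof}

\end{document}
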